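\documentclass[a4paper,11pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{The average degree forcing an unbalanced $K_{s,t}$-minor is $t+\Theta\big(s\ln(2+s/\ln t)\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"uhn and Osthus showed in 2005 that the average degree forcing a $K_{s,t}$-minor is $(1+o(1))t$ when $t$ is much larger than $s\ln s$. Kostochka and Prince bounded the second term by $8s\log_2 s$, and showed that it is about $3s$ when $t$ is superexponential in $s$. In this paper, we determine the order of the second term for all $s\geq3$ and $t\geq Cs\ln s$, where $C$ is an absolute constant. We also find its leading coefficient when $t$ is subexponential in $s$: if $t/(s\ln s)$ and $s/\ln t$ tend to infinity, then the threshold is $t+(\lambda+o(1))s\ln(s/\ln t)$, where $\lambda=2\int_0^{1/2}dq/\ln(1/q)=0.757\ldots$. The same holds when the side of size $s$ is required to be a clique.
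\end{abstract}

\section{Introduction}
Graphs in this paper are finite and have no loops or parallel edges. We write $|G|$, $e(G)$ and $\delta(G)$ for the number of vertices, the number of edges and the minimum degree of a graph $G$. A vertex set is \emph{connected} if it induces a connected subgraph. We write $G\succeq_m H$ when $H$ is a minor of $G$. Let $K^s_{s,t}$ denote the join of a clique on $s$ vertices and an independent set on $t$ vertices; this graph is also known as $K^*_{s,t}$. Let $D(H)$ be the infimum of the numbers $d$ such that every graph with average degree at least $d$ has an $H$-minor.

The study of $D(H)$ goes back to Mader \cite{Ma68}. Kostochka \cite{K84} and Thomason \cite{T84} proved that $D(K_t)=\Theta(t\sqrt{\ln t})$, and Thomason \cite{T01} found the leading coefficient. Myers and Thomason \cite{MT} extended this to a wide class of dense graphs $H$, for which the extremal examples again come from random graphs. Unbalanced complete bipartite graphs behave differently. Myers \cite{My} conjectured that $D(K_{s,t})=O(t)$ for each fixed $s$. This was confirmed in a strong form by K\"uhn and Osthus.

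\begin{theorem}{\rm(\cite{KO})}\label{thmKO}
For every $\varepsilon>0$ there is $c>0$ such that $D(K_{s,t})\leq(1+\varepsilon)t$ whenever $t$ is sufficiently large and $s\leq ct/\ln t$.
\end{theorem}

They also showed that the restriction on $s$ is necessary up to the value of $c$. Since $K_{s+t-1}$ has no $K_{s,t}$-minor, the first term $t$ is correct, and it remains to understand the second term. Exact results are known for $s=2$ \cite{CRS,My} and, when $t$ is large, for $s=3$ \cite{KP3}. For general $s$, Kostochka and Prince proved the following two theorems.

\begin{theorem}{\rm(\cite{KP1})}\label{thmKP1}
If $t>(180s\log_2s)^{1+6s\log_2s}$, then $t+3s-5\sqrt s\leq D(K_{s,t})\leq D(K^s_{s,t})\leq t+3s$.
\end{theorem}

\begin{theorem}{\rm(\cite{KP2})}\label{thmKP2}
If $t/\log_2t\geq1000s$, then $D(K^s_{s,t})\leq t+8s\log_2s$.
\end{theorem}

To our knowledge, these are the best bounds known. They leave the following problem open, even for $t=s^2$, where the second term could lie anywhere between order $s$ and order $s\ln s$.

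\begin{problem}\label{prob}
How large is $D(K_{s,t})-t$ in the range of Theorem \ref{thmKO}?
\end{problem}

In this paper, we solve Problem \ref{prob}. Set
\[\lambda:=2\int_0^{1/2}\frac{dq}{\ln(1/q)}=0.757\ldots.\]

\begin{theorem}\label{main}
For every $0<\varepsilon<1$ there is a constant $C$ with the following property. Let $s\geq2$ and $t\geq Cs\ln s$ be integers, and set $L^*:=\max\{0,\ln(s/\ln t)\}$. Then
\[t+(\lambda-\varepsilon)sL^*-Cs\ \leq\ D(K_{s,t})\ \leq\ D(K^s_{s,t})\ \leq\ t+(\lambda+\varepsilon)sL^*+Cs.\]
\end{theorem}

Together with the trivial bound $D(K_{s,t})\geq t+s-2$, this gives $D(K_{s,t})=t+\Theta(s\ln(2+s/\ln t))$ for $s\geq3$ throughout the range. In particular, the second term is $O(s)$ exactly when $t$ is at least exponential in $s$, so the conclusion of Theorem \ref{thmKP1} fails for subexponential $t$. When $t$ is about $s^c$ for a fixed $c>1$, the second term is $(\lambda+o(1))s\ln s$. There Theorem \ref{thmKP2} has the right order, and we replace its coefficient $8/\ln2=11.54\ldots$ by the optimal one.

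Our starting point is an idea of Chen and Deng \cite{CD}, who proved the colouring conjecture of Woodall and Seymour on $K_{s,t}$-minors for graphs with independence number two. Using the packing theorem of Chudnovsky and Seymour \cite{CS}, they contract $s$ disjoint induced $3$-vertex paths. Each path dominates the graph, so all remaining vertices can be put on the other side of the minor, and the problem becomes a count of these vertices. We use the same count in graphs with slightly more than $t$ vertices. The paths are replaced by small connected sets that dominate all vertices outside a common exceptional set. Larger connected sets use more vertices but leave fewer exceptions, and integrating this trade-off gives $\lambda$.

Several other ingredients are borrowed. The minimal graphs in our proof are those of Mader \cite{Ma68,Ma72}. Small dominating sets in dense subgraphs, linked by disjoint paths, were already used for this problem in \cite{KO,KP1,KP2}. Our choice of the exceptional set is a form of dependent random choice \cite{FS}. The lower bound attaches vertices to a clique at random, as in Steiner's construction for list colouring \cite{St}; here the attached vertices are independent and have a range of different degrees.

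\section{Proof of Theorem \ref{main}}
To prove Theorem \ref{main}, we first fix some constants and notation. Fix $0<\varepsilon<1$ and set $\gamma:=\varepsilon/100$. Let $L_0$ be sufficiently large in terms of $\gamma$, and let $C$ be sufficiently large in terms of $L_0$. Throughout this section $s\geq2$, $t\geq Cs\ln s$, and
\[L:=\max\{L_0,\ \ln(s/\ln t)\}.\]
Since $L\leq L_0+\ln s$, each of $t$, $t/(s\ln t)$ and $t/(sL)$ is as large as we wish in terms of $\gamma$ and $L_0$. We use this without further mention.

We say that a set $T$ \emph{misses} a vertex $v$ if $v\notin T$ and $v$ has no neighbour in $T$. If $T_1,\dots,T_s$ are disjoint connected sets in $G$, and at least $t$ vertices outside their union are missed by none of them, then contracting each $T_i$ shows that $G\succeq_mK_{s,t}$. For a vertex $v$ of an $n$-vertex graph and a real number $q$, set
\[q_v:=\frac{n-1-\deg(v)}{n},\qquad Y_q:=\{v:q_v>q\}.\]

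\begin{lemma}\label{lem1}
Let $G$ be a graph on $n=t+x$ vertices, where $sL/2\leq x\leq t/10$. Assume that $q_v\leq0.55$ for every vertex $v$, and that $\sum_vq_v\leq x$. If some $q\in[\gamma,0.55]$ satisfies
\[|Y_q|\leq(1-2\gamma)x-\frac{(1+\gamma)sL}{\ln(1/q)},\]
then $G\succeq_mK_{s,t}$.
\end{lemma}
\begin{proof}
Set
\[\theta:=\frac{\gamma}{10},\quad r:=\frac{q}{1-\theta},\quad \mu:=\min\Big\{s,\ \frac12\ln\frac{t}{s\ln t}\Big\},\quad a:=\left\lceil\frac{\ln\big(12x/(\gamma^3\mu)\big)}{\ln(1/r)}\right\rceil.\]
Then $\mu\geq1$. Since $\ln(1/q)>0.59$, we have $\ln(1/r)\geq(1-\gamma/5)\ln(1/q)>1/2$, and so $a\leq3\ln t$. Since $x/\mu\geq L/2$ and $r\geq\gamma$, we also have $a\geq\ln L_0/\ln(1/\gamma)$. Thus $a$ is as large as we wish.

\begin{claim}\label{claim1}
$sa\leq(1+\gamma)sL/\ln(1/q)+\gamma x$.
\end{claim}
\begin{proof}
We first show that $s/\mu\leq10Le^L$. This is clear when $\mu=s$, so assume otherwise. Recall that $s\leq e^L\ln t$. If $t\geq s^2$, then $t/(s\ln t)\geq t^{1/5}$, so $\mu\geq(\ln t)/10$ and $s/\mu\leq10e^L$. If $t<s^2$, then $s\leq2e^L\ln s$. This implies $\ln s\leq2L+1$, and hence $s/\mu\leq s\leq(4L+2)e^L$.

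It follows that
\[\ln\frac{12x}{\gamma^3\mu}\leq\ln\frac{x}{sL}+L+\ln\frac{120L^2}{\gamma^3}\leq\frac{x}{sL}+\Big(1+\frac\gamma5\Big)L.\]
Therefore $sa\leq s+2x/L+(1+\gamma)sL/\ln(1/q)$. The claim follows, as $s+2x/L\leq4x/L\leq\gamma x$.
\end{proof}

For each vertex $v$, set $z_v:=\gamma q_v/4$. For a nonempty set $T$, let $M(T)$ be the set of vertices outside $Y_q$ that are missed by $T$. Each $v\in M(T)$ has $z_v>0$, and we set
\[c(T):=\sum_{v\in M(T)}\ln(1/z_v).\]

\begin{claim}\label{claim2}
For every set $U$ with $|U|\leq\theta n$, there is a nonempty connected set $T\subseteq V(G)-U$ with $|T|\leq a$ and $c(T)\leq\mu$.
\end{claim}
\begin{proof}
Choose $v_1,\dots,v_a$ independently and uniformly from $V(G)-U$, and set $T:=\{v_1,\dots,v_a\}$. A vertex $v$ is missed with probability at most $(q_v/(1-\theta))^a$. Since $\ln(1/z_v)\leq4/(\gamma q_v)$ and $q\geq\gamma$, we have
\[\mathbb E\,c(T)\leq\frac{4}{\gamma(1-\theta)^a}\sum_{v\notin Y_q}q_v^{a-1}\leq\frac{4xq^{a-2}}{\gamma(1-\theta)^a}\leq\frac{4xr^a}{\gamma^3}\leq\frac\mu3.\]
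Hence $c(T)>\mu$ with probability at most $1/3$.

The expectation of $q_{v_1}$ is at most $x/((1-\theta)n)<0.1$. So $q_{v_1}>0.3$ with probability less than $1/3$. When $q_{v_1}\leq0.3$, the vertex $v_1$ has at least $0.15n-2-\theta n\geq n/10$ common neighbours outside $U$ with any given vertex. In that case, for each $i\geq2$, the probability that none of the other $a-2$ choices is a common neighbour of $v_1$ and $v_i$ is at most $0.9^{a-2}$. Hence $T$ fails to be connected with probability at most $1/3+a\cdot0.9^{a-2}\leq1/2$. Since $1/3+1/2<1$, some outcome has both required properties.
\end{proof}

Set $N:=\lceil2se^\mu\rceil$. Then $Na\leq9\sqrt{st\ln t}\leq\theta n$. Applying Claim \ref{claim2} repeatedly, we obtain disjoint connected sets $T_1,\dots,T_N$ with $|T_i|\leq a$ and $c(T_i)\leq\mu$. Since each term of $c(T_i)$ is at least $1$, we have $|M(T_i)|\leq\mu\leq s\leq\gamma x/2$.

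Let $Z$ be a random set containing each vertex $v$ independently with probability $z_v$. Then $\mathbb E|Z|\leq\gamma x/4$. Call an index $i$ \emph{good} if $M(T_i)\subseteq Z$ and $|Z-M(T_i)|\leq\gamma x/2$. These two events are independent. The first has probability $e^{-c(T_i)}\geq e^{-\mu}$, and the second has probability at least $1/2$. So the expected number of good indices is at least $s$, and we may fix $Z$ such that, after relabelling, $1,\dots,s$ are good. In particular, $|Z|\leq\gamma x$.

No vertex outside $Y_q\cup Z$ is missed by any of $T_1,\dots,T_s$. By Claim \ref{claim1} and the assumption on $Y_q$, the number of such vertices outside $T_1\cup\dots\cup T_s$ is at least $n-|Y_q|-\gamma x-sa\geq t$. Hence $G\succeq_mK_{s,t}$.
\end{proof}

The next lemma deals with larger graphs. There are vertices to spare in this case, but we have only $O(s)$ connectivity with which to join the dense parts.

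\begin{lemma}\label{lem2}
Let $G$ be an $11s$-connected graph. If $G$ has a subgraph $H$ with $1.1t\leq|H|\leq6t$ and $\delta(H)\geq t/2$, then $G\succeq_mK_{s,t}$.
\end{lemma}
\begin{proof}
Starting from $H$, repeatedly delete a set of at most $t/1000$ vertices that disconnects a component, as long as such a set exists. After $j\leq12$ steps there are at least $j+1$ components, each with more than $0.48t$ vertices. Since $|H|\leq6t$, the process stops within $11$ steps. Let $H'$ be the resulting graph and let $H_1,\dots,H_m$ be its components. Then $m\leq12$ and $|H'|\geq1.08t$.

For every set $U$ with $|U|\leq t/1000$, each vertex of $H'$ has at least $0.48t$ neighbours in $H'-U$, and each $H_j-U$ is connected. On a shortest path, every third vertex has a closed neighbourhood disjoint from those of the others so chosen. Hence
\begin{equation}\label{short}
\text{any two vertices of $H_j-U$ are joined in $H_j-U$ by a path with at most $36$ vertices.}
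\end{equation}

For each $2\leq j\leq m$, choose distinct vertices $w_{1j},\dots,w_{sj}$ of $H_j$. Set $\ell:=(m-1)s\leq11s$. By Menger's theorem, there are $\ell$ disjoint paths $P_{ij}$ in $G$ such that $P_{ij}$ starts at $w_{ij}$ and ends in $H_1$. Choose them with as few vertices in total as possible. Let $W$ be the set of vertices of $H$ that lie on these paths.

\begin{claim}\label{claim3}
$|W|\leq800s$.
\end{claim}
\begin{proof}
We may assume that $\ell\geq1$. By minimality, each path is induced, and a vertex on none of the paths has at most three neighbours on each of them.

Let $P=p_1p_2\cdots$ and $P'=p'_1p'_2\cdots$ be two of the paths, both directed towards $H_1$. Suppose that $p_gp'_h$ and $p_{g'}p'_{h'}$ are edges with $g<g'$ and $h>h'$. Using these edges, we can exchange the final segments of $P$ and $P'$ and omit $p_{g+1},\dots,p_{g'-1}$. By minimality, $g'=g+1$. So, among the edges $p_gp'_h$ with $g$ of a given parity, the pairs $(g,h)$ form a chain in the product order. Hence there are at most $2(|W\cap V(P)|+|W\cap V(P')|)$ edges between $W\cap V(P)$ and $W\cap V(P')$.

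Summing over all pairs of paths and adding the edges of the paths gives $e(G[W])\leq2\ell|W|$. Counting the degrees in $H$ of the vertices of $W$, we obtain
\[|W|\,t/2\leq4\ell|W|+3\ell|H|\leq44s|W|+198st.\]
The claim follows, since $44s\leq t/4$.
\end{proof}

Set $b:=\lceil13\ln(600s)\rceil$. As $t\geq Cs\ln s$, we have
\begin{equation}\label{budget}
800s+sb+36s(b+22)\leq t/1000.
\end{equation}
Let $|U|\leq t/1000$. A uniformly random vertex of $H'-U$ is adjacent to any given vertex of $H'$ with probability at least $0.48/6>1/13$. So some nonempty set of at most $b$ vertices of $H'-U$ misses at most $6te^{-b/13}\leq t/(100s)$ vertices of $H'$. By Claim \ref{claim3} and (\ref{budget}), we can therefore choose disjoint nonempty sets $S_1,\dots,S_s\subseteq V(H')-W$, each of size at most $b$ and each missing at most $t/(100s)$ vertices of $H'$.

For each $i$, let $R_i$ consist of $S_i$ and the ends of the paths $P_{i2},\dots,P_{im}$. Then $|R_i|\leq b+22$. For each $i$ and $j$, join one vertex of $R_i\cap V(H_j)$ to each of the other vertices of this set by a path in $H_j$ with at most $36$ vertices. We choose these paths one at a time, so that the interior of each avoids $W$, all the sets $S_1,\dots,S_s$, and all earlier paths. This is possible by (\ref{short}) and (\ref{budget}).

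Let $T_i$ consist of $S_i$, the vertices of $P_{i2},\dots,P_{im}$, and the vertices of the new paths chosen for $R_i$. The sets $T_1,\dots,T_s$ are disjoint and connected. Together they contain at most $t/1000$ vertices of $H'$, and at most $t/100$ vertices of $H'$ are missed by at least one of them. Since $|H'|\geq1.08t$, we have $G\succeq_mK_{s,t}$.
\end{proof}

\begin{theorem}\label{upper}
Every graph with average degree at least $t+(\lambda+\varepsilon)sL$ has a $K_{s,t}$-minor.
\end{theorem}
\begin{proof}
Set $d:=t+(\lambda+\varepsilon)sL$. Then $t+2\leq d\leq2t$. Call a graph $F$ \emph{dense} if
\[|F|\geq d/2\quad\text{and}\quad e(F)>\frac d2\,(|F|-11s).\]
Every graph with average degree at least $d$ is dense. Suppose that the theorem fails, and let $G$ be a dense graph without a $K_{s,t}$-minor such that $|G|+e(G)$ is minimum. Set $n:=|G|$. From $n^2>d(n-11s)$ and $n\geq d/2$ we get $n>d-22s>d/2+1$.

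\begin{claim}\label{claim4}
We have $2e(G)<dn$ and $\delta(G)>d/2$. The ends of each edge have at least $t/2$ common neighbours, and $G$ is $11s$-connected.
\end{claim}
\begin{proof}
No proper minor of $G$ is dense. Deleting an edge shows that $2e(G)\leq d(n-11s)+2<dn$. Deleting a vertex shows that $\delta(G)>d/2$. Contracting an edge shows that its ends have more than $d/2-1\geq t/2$ common neighbours.

Suppose that $G$ has a vertex cut of size at most $11s$. Then $G$ is the union of two proper induced subgraphs $G_1,G_2$ with at most $11s$ common vertices. Each of them contains some vertex together with all its neighbours, and so has more than $d/2$ vertices. Since neither is dense,
\[e(G)\leq\frac d2\,(|G_1|+|G_2|-22s)\leq\frac d2\,(n-11s),\]
which is a contradiction.
\end{proof}

\begin{claim}\label{claim5}
$n<1.1t$.
\end{claim}
\begin{proof}
Suppose that $n\geq1.1t$. Every set $S$ with $|S|<1.1t$ omits some vertex of degree at most $4t$. Indeed, otherwise $n>4t$, and more than $n/2$ vertices have degree greater than $4t$, contrary to $2e(G)<dn\leq2tn$.

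Start with $S=\emptyset$. While $|S|<1.1t$, add to $S$ the closed neighbourhood of such a vertex. At the end, $1.1t\leq|S|\leq6t$. By Claim \ref{claim4}, each closed neighbourhood induces a graph with minimum degree at least $t/2$, so $\delta(G[S])\geq t/2$. Now Lemma \ref{lem2} gives a contradiction.
\end{proof}

Set $x:=n-t$. By Claims \ref{claim4} and \ref{claim5}, we have $x<t/10$ and $q_v<0.55$ for each vertex $v$. Since $G$ is dense and $n\geq d/2$,
\begin{equation}\label{sumq}
\sum_vq_v=n-1-\frac{2e(G)}n<n-d+22s\leq x-\Big(\lambda+\frac\varepsilon2\Big)sL.
\end{equation}
In particular, $x\geq sL/2$. Hence Lemma \ref{lem1} implies that
\begin{equation}\label{tail}
|Y_q|>(1-2\gamma)x-\frac{(1+\gamma)sL}{\ln(1/q)}\qquad\text{for all }q\in[\gamma,0.55].
\end{equation}
Since $Y_{0.55}$ is empty, this gives $x<2sL$.

Set $Y:=Y_\gamma$. By (\ref{sumq}), we have $|Y|\leq x/\gamma<2sL/\gamma$, and so $|Y|^2/n\leq\gamma sL$. The graph $G$ has $\frac n2\sum_vq_v$ nonadjacent pairs, and at least $n\sum_{v\in Y}q_v-|Y|^2/2$ of them meet $Y$. Using (\ref{tail}), we obtain
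\begin{align*}
\sum_vq_v&\geq2\sum_{v\in Y}q_v-\gamma sL\geq2\int_\gamma^{1/2}|Y_q|\,dq-\gamma sL\\
&\geq(1-2\gamma)^2x-(1+\gamma)\lambda sL-\gamma sL\geq x-(\lambda+10\gamma)sL.
\end{align*}
As $10\gamma<\varepsilon/2$, this contradicts (\ref{sumq}).
\end{proof}

We now construct graphs for which (\ref{tail}) is nearly an equality for $q\leq1/2$.

\begin{theorem}\label{lower}
If $\ln(s/\ln t)\geq L_0$, then there is a graph with no $K_{s,t}$-minor whose average degree is at least $t+(\lambda-\varepsilon)sL$.
\end{theorem}
\begin{proof}
Here $se^{-L}=\ln t$. Set $\Lambda:=(1-3\gamma)sL$ and $x:=\lfloor\Lambda/\ln2\rfloor$, so that $x\leq1.5sL$. For $1\leq i\leq x$, set
\[p_i:=\max\{\gamma,\ e^{-\Lambda/i}\}\in[\gamma,1/2].\]
Let $G$ consist of a clique $Q$ on $t-1$ vertices and an independent set $X=\{u_1,\dots,u_x\}$. For each $i$ and each $v\in Q$, make $u_i$ and $v$ nonadjacent with probability $p_i$ and adjacent otherwise, all choices being independent.

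\begin{claim}\label{claim6}
With positive probability, the following three statements hold.

{\rm(1)} Each vertex of $X$ has more than $2x$ non-neighbours in $Q$.

{\rm(2)} There are at most $t\sum_ip_i+\gamma sLt$ nonadjacent pairs between $X$ and $Q$.

{\rm(3)} There are no set $P\subseteq X$ and disjoint nonempty sets $A_1,\dots,A_s\subseteq Q$ such that $\sum_j|A_j|\leq|P|$ and each vertex of $P$ has a neighbour in every $A_j$.
\end{claim}
\begin{proof}
The expected number of non-neighbours of $u_i$ in $Q$ is at least $\gamma(t-1)\geq4x$. By Chebyshev's inequality and a union bound, (1) fails with probability $O(x/(\gamma t))$. By Chebyshev's inequality again, (2) fails with probability at most $xt/(\gamma sLt)^2$. Both probabilities are less than $1/4$.

For (3), fix $P$ and disjoint nonempty $A_1,\dots,A_s$ with $\sum_j|A_j|\leq y:=|P|$. At least $\gamma y$ vertices $u_i\in P$ have $i\geq(1-\gamma)y$, and at least $\gamma s$ of the sets $A_j$ have size at most $y/((1-\gamma)s)$. For such $u_i$ and $A_j$, the probability that $u_i$ has no neighbour in $A_j$ is
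\[p_i^{|A_j|}\geq\exp\Big(-\frac{\Lambda}{(1-\gamma)^2s}\Big)\geq e^{-(1-\gamma)L}=\frac{e^{\gamma L}\ln t}{s}.\]
These events are independent. Hence the probability that each vertex of $P$ has a neighbour in every $A_j$ is at most
\[\exp\big(-\gamma^2e^{\gamma L}\,y\ln t\big)\leq t^{-4y}.\]
For a given $y$, there are at most $x^y\leq t^y$ choices of $P$. The sets $A_1,\dots,A_s$ can be described by a list of $y$ pairs from $Q\times\{1,\dots,s\}$, with repetitions allowed, so there are at most $t^{2y}$ choices for them. Thus (3) fails with probability at most $\sum_{y\geq1}t^{-y}<1/4$.
\end{proof}

Fix a graph $G$ satisfying Claim \ref{claim6} (1)--(3).

\begin{claim}\label{claim7}
$G$ has no $K_{s,t}$-minor.
\end{claim}
\begin{proof}
Suppose that $T_1,\dots,T_s,B_1,\dots,B_t$ are disjoint nonempty connected sets, with an edge between each $T_j$ and each $B_k$. At most $x$ of the sets $B_k$ meet $X$. Since $|G|=t-1+x$, at most $x$ of them have more than one vertex. So all but at most $2x$ vertices of $Q$ form one-vertex sets $B_k$.

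As $X$ is independent, a connected subset of $X$ is a single vertex. By (1), such a vertex is nonadjacent to some $B_k$. Hence $A_j:=T_j\cap Q$ is nonempty for every $j$. Let $P$ be the set of vertices of $X$ that form one-vertex sets $B_k$. The other $t-|P|$ sets $B_k$ all meet $Q$, so
\[\sum_j|A_j|\leq(t-1)-(t-|P|)<|P|.\]
Each vertex of $P$ has a neighbour in each $T_j$, and this neighbour lies in $A_j$ because $X$ is independent. This contradicts (3).
\end{proof}

It remains to estimate the average degree. The function $1-2e^{-\Lambda/u}$ decreases from $1$ to $0$ on the interval $0<u\leq\Lambda/\ln2$. Exchanging the order of integration, we have
\[\int_0^{\Lambda/\ln2}\big(1-2e^{-\Lambda/u}\big)\,du=2\int_0^{1/2}\frac{\Lambda}{\ln(1/q)}\,dq=\lambda\Lambda.\]
Hence $\sum_i(1-2p_i)\geq\lambda\Lambda-1-2\gamma x$. By (2), and since $|G|=t-1+x\geq t$, the average degree of $G$ is at least
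\[t+x-2-\frac{x^2}t-2\sum_ip_i-2\gamma sL\ \geq\ t+\lambda\Lambda-3-\frac{x^2}{t}-2\gamma x-2\gamma sL\ \geq\ t+(\lambda-10\gamma)sL.\]
This proves the theorem, as $10\gamma<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $C\geq1+2L_0$. Contracting a matching of size $s$ in $K_{s,t+s}$ gives $K^s_{s,t}$. Applying Theorem \ref{upper} with $t+s$ in place of $t$, we obtain
\[D(K_{s,t})\leq D(K^s_{s,t})\leq D(K_{s,t+s})\leq t+s+(\lambda+\varepsilon)s(L^*+L_0)\leq t+(\lambda+\varepsilon)sL^*+Cs.\]
When $L^*\geq L_0$, the lower bound follows from Theorem \ref{lower}. When $L^*<L_0$, the graph $K_{s+t-1}$ shows that $D(K_{s,t})\geq t\geq t+(\lambda-\varepsilon)sL^*-Cs$.
\end{proof}

Theorem \ref{main} does not cover $t<Cs\ln s$, where the two terms need not be of different orders. When $t$ is at least exponential in $s$, it gives the order of the second term but not its coefficient. In particular, it shows that the upper bound $t+3s$ of Theorem \ref{thmKP1} requires $\ln t=\Omega(s)$, but we have not proved that $\ln t\geq C's$ suffices for some constant $C'$.

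\end{document}
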